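\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hphi}{\hat{\varphi}}

\begin{document}
\title{KMS states and totally invariant subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Izumi--Kajiwara--Watatani classification of KMS states
from rational functions to all non-invertible holomorphic endomorphisms
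of $\PP^k$, and more generally to all int-amplified endomorphisms of
normal projective varieties. On $\PP^k$, in algebraic degree $d$, a
totally invariant cycle of dimension $p\geq1$ and period $m$ produces a
phase transition at $\beta=p\log d$ and a state of type III$_{d^{-pm}}$.
All other extreme states are of type I and are attached to branched
points. For an arbitrary surjective endomorphism we determine the
finitely many inverse temperatures that carry a state of infinite type,
and we classify the KMS states at all the others.
\end{abstract}
\maketitle

\section{Introduction}

A rational function $R$ of degree $N\geq2$ is a branched covering of the
Riemann sphere, and the $C^*$-algebra $\cO_R(\hat{\C})$ of Kajiwara and
Watatani \cite{KW} is built so as to remember the branching. Izumi,
Kajiwara and Watatani \cite{IKW} determined the KMS states for its gauge
action. There is one state of infinite type. It occurs at
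$\beta=\log N$, comes from the Lyubich measure, and has type III$_{1/N}$.
The other extreme states have type I. They are attached to the branched
points if $\beta>\log N$, and to the exceptional points if
$0<\beta\leq\log N$. The proof uses the finiteness of the set of branched
points and the explicit list of exceptional orbits, both of which are
special to one variable.

In this paper we remove the restriction on the dimension. Let $f$ be a
surjective endomorphism of a normal complex projective variety $Y$, and
let $\cO_f(Y)$ be the algebra given by the same construction. Its KMS
states are governed by the rate
\[
\lambda(x)=\lim_{n\to\infty}\big(\#f^{-n}(x)\big)^{1/n},
\]
where preimages are counted without multiplicity. This limit exists and
takes values in a finite set $\Lambda$. With no further hypothesis on $f$,
we prove that a $\beta$-KMS state of infinite type exists if and only if
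$e^\beta\in\Lambda$. For every other $\beta>0$, the extreme states
correspond to the branched points $w$ with $\lambda(w)<e^\beta$
(Theorem~\ref{thm;general}).

Our main result, Theorem~\ref{thm;main}, gives the classification at every
$\beta>0$ when $f$ is int-amplified. This class contains every
non-invertible endomorphism of $\PP^k$ and every polarized endomorphism.
Besides the type I states just described, there is exactly one extreme
state for each cycle $E$ of totally invariant subvarieties on which $f$
has mean degree $e^\beta$. If $E$ has period $m$, this state generates
the AFD factor of type III$_{e^{-m\beta}}$ (Theorem~\ref{thm;type}). Thus
an endomorphism of $\PP^k$ can have $k$ phase transitions, and the
critical states record the dimensions and periods of its totally
invariant cycles of positive dimension. For $Y=\PP^1$ we recover
\cite[Theorems 5.9, 5.10 and 7.4]{IKW}. For maps that are not
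int-amplified, our description at the finitely many critical values of
$\beta$ is incomplete; Remark~\ref{rema;open} says what is missing.

Later work related to \cite{IKW} includes Thomsen's study of a groupoid
algebra of a rational map \cite{Th}, results on local homeomorphisms
\cite{AHR} and on abstract Pimsner algebras \cite{Kak}, and extensions of
the self-similar case \cite{dC,MMS}. We know of no earlier classification
for branched holomorphic maps in several variables.

We rely on the reduction to measures in \cite{LN,IKW}, and on several
ideas from complex dynamics. Section~3 adapts the study of backward
orbits in the Zariski topology by Gignac \cite{Gi} and Xie \cite{X}. The
Jacobian argument in Section~4 is that of Dinh and Sibony \cite{DS1}; we
add Lemma~\ref{lemma;local} to make it work on singular subvarieties.
The degree count in Section~5 goes back to Briend and Duval \cite{BD} and
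to \cite{DS1}. Finiteness of the totally invariant subvarieties is known
\cite{DS1,DS2,MZ}, as is the description, on $\PP^k$, of the measures
invariant under pull-back \emph{with} multiplicities \cite{DS2}.
Equidistribution of preimages is quoted from \cite{DNT}. Our computation
of the type does not need the Bernoulli property \cite{HH} used in
\cite{IKW}.

\section{Endomorphisms and Hilbert bimodules}

\subsection{Branched coverings}
Throughout, $Y$ is an irreducible normal complex projective variety of
positive dimension, and $f:Y\to Y$ is a surjective morphism. The map $f^*$
is injective, hence bijective, on the real N\'eron--Severi space, so $f$
contracts no curve and is finite. Put $N=\deg f$. Topological terms refer
to the classical topology unless we say otherwise, and measures are
finite positive Borel measures.

We use the following standard consequences of normality. The map $f$ is
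open in both the classical and the Zariski topology. If $W$ is an
irreducible subvariety, every component of $f^{-1}(W)$ is mapped onto $W$.
The branch index $e(x)=e_f(x)$, that is, the local degree of $f$ at $x$,
is Zariski upper semicontinuous, and its sum over each fibre is $N$.
For $a\in C(Y)$, the function $y\mapsto\sum_{x\in f^{-1}(y)}e(x)a(x)$ is
continuous. The set $\cB=\{x;\ e(x)\geq2\}$ of \emph{branched points} is
a proper algebraic subset of $Y$, and so it is the set of discontinuity
of $e$.

\begin{defi}
Let $A=C(Y)$, and make $X=C(Y)$ a Hilbert bimodule over $A$ by
\[
(a\cdot\xi\cdot b)(x)=a(x)\xi(x)b(f(x)),\qquad
(\xi|\eta)_A(y)=\sum_{x\in f^{-1}(y)}e(x)\overline{\xi(x)}\eta(x).
\]
We write $\cO_f(Y)$ for its Cuntz--Pimsner algebra, with generators
$a\in A$ and $S_\xi$, $\xi\in X$. The gauge action is given by
$\alpha_t(a)=a$ and $\alpha_t(S_\xi)=e^{it}S_\xi$.
\end{defi}

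\subsection{KMS states}
This bimodule belongs to the class treated in \cite[Section 4]{IKW}. By
Theorem 4.2 and Proposition 4.4 there, the elements of $A$ that act
compactly form the ideal $C_0(Y\setminus\cB)$, and the
Perron--Frobenius type operator $F$ is given by
\begin{equation}\label{eq;F}
(F\mu)(a)=\sum_i\mu\big((u_i|a\cdot u_i)_A\big)
=\int\sum_{x\in f^{-1}(y)}a(x)\,d\mu(y)
\end{equation}
for any countable basis $\{u_i\}$ of $X$. Consequently, for a Borel set
$S$ and a bounded Borel function $\rho$,
\begin{equation}\label{eq;Fn}
(F^n\mu)(S)=\int\#\big(S\cap f^{-n}(y)\big)\,d\mu(y),\qquad
F(\rho\mu)=(\rho\circ f)\,F\mu .
\end{equation}
Put $c_n(x)=\#f^{-n}(x)$. This is non-decreasing in $n$. If $w\in\cB$ and
\[
\zeta_w(\beta):=\sum_{n=0}^\infty e^{-n\beta}c_n(w)<\infty,
\]
we define the probability measure
\[
\mu_{\beta,w}=\frac1{\zeta_w(\beta)}\sum_{n=0}^\infty e^{-n\beta}
\sum_{z\in f^{-n}(w)}\delta_z .
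\]
Let $K_\beta(\alpha)$ be the set of $\beta$-KMS states. In our setting,
the results of Laca and Neshveyev \cite{LN} and of
\cite[Section 3]{IKW} read as follows.

\begin{thm}[\cite{LN,IKW}]\label{thm;LN}
Let $\beta>0$. Restriction to $A$ is an affine bijection from
$K_\beta(\alpha)$ onto the set of probability measures $\mu$ such that
$F\mu\leq e^\beta\mu$, with equality on $Y\setminus\cB$. Say that a state
is of \emph{infinite type} if $F\mu=e^\beta\mu$. Then
$\ex K_\beta(\alpha)$ is the disjoint union of
\begin{itemize}
\item[(1)] the extreme points of the set of states of infinite type;
\item[(2)] the states $\varphi_{\beta,w}$ given by $\mu_{\beta,w}$, where
$w\in\cB$ and $\zeta_w(\beta)<\infty$.
\end{itemize}
The states in \textup{(2)} are pairwise distinct factor states of type I.
\end{thm}

So we have to find the eigenmeasures of $F$ and to decide when
$\zeta_w(\beta)$ converges.

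\section{Totally invariant cycles and the growth of preimages}

A subset $S\subset Y$ is \emph{totally invariant} if $f^{-1}(S)=S$.

\begin{defi}
A \emph{cycle} of period $m$ is a union $E=E_0\cup\dots\cup E_{m-1}$ of
distinct irreducible subvarieties with $f^{-1}(E_{i+1})=E_i$ for
$i\in\Z/m\Z$. Its \emph{mean degree} is
\[
\lambda(E)=\deg(f^m|_{E_0})^{1/m}
=\prod_i\deg(f:E_i\to E_{i+1})^{1/m}.
\]
\end{defi}

Thus cycles are totally invariant, and $Y$ itself is a cycle with
$\lambda(Y)=N$. The $E_i$ need not be normal.

\begin{lemma}\label{lemma;cycles}
If $S$ is algebraic and $f^{-1}(S)\subset S$, then $S$ is totally
invariant and its irreducible components fall into cycles.
\end{lemma}

\begin{proof}
The decreasing sequence $f^{-n}(S)$ stabilizes. Applying the surjection
$f^n$ gives $f^{-1}(S)=S$. Hence $f(S)=S$, and $f$ permutes the
components of $S$. Let $V$ be one of them. A component of $f^{-1}(f(V))$
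is mapped onto $f(V)$ and lies in some component $V'$ of $S$. Then
$f(V')\supset f(V)$, so $V'=V$. Therefore $f^{-1}(f(V))=V$.
\end{proof}

We fix some notation for the rest of the paper. Given a cycle $E$ of
period $m$, we write $V$ for one of its components and $g=f^r$, where
$r=m$ unless another multiple of $m$ is specified. Then $g^{-1}(V)=V$, and
$g|_V$ has degree $D=\lambda(E)^r$. Since $g$ is open and $g^{-1}(V)=V$,
the map $g|_V:V\to V$ is open. Hence no fibre has more points than a
general one, and
\begin{equation}\label{eq;upper}
c_r(x)\leq D,\qquad c_n(x)\leq\lambda(E)^{n+m}\qquad(x\in E).
\end{equation}
Define a Markov operator $P$ on $C(V)$, and on bounded Borel functions,
by
\[
Pa(y)=N^{-r}\sum_{x\in g^{-1}(y)}e_g(x)a(x).
\]
The index $e_g$ is constant on a Zariski open subset of $V$. So we can
choose a proper algebraic subset $Z\subset V$ such that every
$y\in V\setminus Z$ has exactly $D$ preimages under $g$, and $e_g=N^r/D$
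at $y$ and at these preimages. In particular,
\begin{equation}\label{eq;PF}
F^r\nu=D\,P^*\nu\qquad\text{for measures $\nu$ on $V$ with $\nu(Z)=0$.}
\end{equation}
For an algebraic set $W\subset V$ we have
\begin{equation}\label{eq;P}
P1_{g^{-1}(W)}=1_W,\qquad P1_W\geq N^{-r}1_{g(W)}.
\end{equation}

\begin{lemma}\label{lemma;mass}
Let $\nu$ be a finitely additive probability on the Borel sets of $V$
such that $\nu(g^{-1}(W))=\nu(W)$ and $\nu(W)\geq N^{-r}\nu(g(W))$ for all
algebraic $W\subset V$. If $\nu$ charges a proper algebraic subset of
$V$, then it charges a proper algebraic subset $W$ with $g^{-1}(W)=W$.
\end{lemma}

\begin{proof}
Let $q<\dim V$ be the least dimension of an irreducible subvariety of
positive mass. Distinct irreducible subvarieties of dimension $q$ meet in
null sets. So their masses have a maximum $c>0$, attained on a finite
family $\mathcal W$. For $W\in\mathcal W$ we have
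$\nu(g(W))=\nu(g^{-1}(g(W)))\geq c$. Hence $g(W)\in\mathcal W$ and
$\nu(g^{-1}(g(W)))=c$. Any component of $g^{-1}(g(W))$ other than $W$
would have dimension $q$ and mass at least $cN^{-r}$, which is
impossible. Thus $g^{-1}(g(W))=W$. It follows that $g$ permutes
$\mathcal W$, and the union of $\mathcal W$ is the required set.
\end{proof}

\begin{lemma}\label{lemma;dense}
If $1\leq s<\lambda(E)$, then
$\{x\in V;\ \liminf_n c_n(x)^{1/n}\leq s\}$ is not Zariski dense in $V$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $s^m<D^{1-\varepsilon}$, and let $I$ be the
set of pairs $(x,n)$ with $x\in V$, $n\geq1$ and
$c_{mn}(x)\leq D^{(1-\varepsilon)n}$. Since $c_n$ is monotone in $n$, each
point of the set in question occurs in $I$ with infinitely many $n$.

Put $\nu_j^x=(P^*)^j\delta_x$. The measure $\nu_n^x$ gives mass
$\prod_{j=0}^{n-1}N^{-m}e_g(g^j(y))$ to each $y\in g^{-n}(x)$, and
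$g_*\nu_j^x=\nu_{j-1}^x$. Its Shannon entropy is at most
$\log c_{mn}(x)$, so
\[
\log c_{mn}(x)\geq\sum_{j=1}^n\int\log\frac{N^m}{e_g}\,d\nu_j^x
\geq\log D\sum_{j=1}^n\big(1-\nu_j^x(Z)\big).
\]
Hence $\frac1n\sum_{j=1}^n\nu_j^x(Z)\geq\varepsilon$ for $(x,n)\in I$.

Suppose that the set is Zariski dense. As $V$ is irreducible, there is an
ultrafilter on $I$ that contains $\{(x,n);\ x\notin W,\ n\geq n_0\}$ for
every proper algebraic $W\subset V$ and every $n_0$. For a Borel set $S$,
let $\nu(S)$ be the limit of $\frac1n\sum_{j=1}^n\nu_j^x(S)$ along this
ultrafilter. By \eqref{eq;P}, $\nu$ satisfies the hypotheses of
Lemma~\ref{lemma;mass}, and $\nu(Z)\geq\varepsilon$. So $\nu(W)>0$ for
some proper algebraic $W$ with $g^{-1}(W)=W$. But $\nu_j^x(W)=0$ for all
$j$ when $x\notin W$, which gives $\nu(W)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop;growth}
The following hold.
\begin{itemize}
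\item[(1)] The limit $\lambda(x)=\lim_n c_n(x)^{1/n}$ exists for every
$x\in Y$. It is the minimum of $\lambda(E)$ over the cycles $E$
containing $x$.
\item[(2)] For $s\geq1$, the set $Y_s=\{x;\ \lambda(x)\leq s\}$ is
algebraic and totally invariant, and $c_n\leq C_ss^n$ on $Y_s$ for some
constant $C_s$.
\item[(3)] The set $\Lambda$ of values of $\lambda(x)$ is the set of mean
degrees of cycles, and it is finite.
\end{itemize}
\end{prop}

\begin{proof}
For the moment define $\lambda(x)$ by the lower limit. From
$c_n(x)\leq c_{n+1}(f(x))$ we get $f^{-1}(Y_s)\subset Y_s$. Since $f$ is
Zariski open, the Zariski closure $\overline{Y_s}$ satisfies the same
inclusion. By Lemma~\ref{lemma;cycles}, its components fall into cycles
$E$. The set $Y_s$ is Zariski dense in each component, so
$\lambda(E)\leq s$ by Lemma~\ref{lemma;dense}. Now \eqref{eq;upper} gives
$c_n\leq C_ss^n$ on $\overline{Y_s}$, and (2) follows. Taking
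$s=\lambda(x)$ and using \eqref{eq;upper} again, we obtain (1).

A point $x\in V$ outside $\bigcup_{n\geq0}g^n(Z)$ has $c_{mn}(x)=D^n$, so
every $\lambda(E)$ is a value of $\lambda$. If $p=\dim V$, the class
$[V]\in H_{2p}(Y,\R)$ is non-zero and $(f_*)^m[V]=\lambda(E)^m[V]$. Hence
$\lambda(E)$ is the modulus of an eigenvalue of $f_*$ on $H_*(Y,\R)$.
This proves (3).
\end{proof}

\section{Classification of KMS states in the case of general
endomorphisms}

\begin{lemma}\label{lemma;level}
If $\mu\neq0$ and $F\mu=s\mu$, then $\lambda(x)=s$ for $\mu$-almost every
$x$. In particular $s\in\Lambda$.
\end{lemma}

\begin{proof}
We have $\int c_n\,d\mu=s^n\mu(Y)$. For $u>s$ the sum $\sum_nu^{-n}c_n$
is therefore finite almost everywhere, so $\lambda\leq s$ almost
everywhere. For $1\leq u<s$, \eqref{eq;Fn} and
Proposition~\ref{prop;growth} give
\[
s^n\mu(Y_u)=\int_{Y_u}c_n\,d\mu\leq C_uu^n\mu(Y_u),
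\]
and hence $\mu(Y_u)=0$.
\end{proof}

The converse takes more work because $F$ is not weak$^*$ continuous. We
must prevent mass from escaping to a smaller cycle, which may lie in the
singular locus of $V$. We use the following theorem of Kurdyka and
Parusi\'nski \cite[Section 1]{KP}. For each $l$ there is a constant
$C=C(l)\geq1$ such that every semialgebraic family
$\{\Gamma_\tau\}_\tau$ of subsets of $\R^l$ admits a finite decomposition
$\Gamma_\tau=\Gamma_\tau^1\cup\dots\cup\Gamma_\tau^K$, with $K$
independent of $\tau$, in which any two points $u,u'\in\Gamma_\tau^i$ are
joined in $\Gamma_\tau^i$ by a piecewise smooth arc of length at most
$C|u-u'|$.

\begin{lemma}\label{lemma;local}
For an irreducible algebraic subvariety $W\subset\C^l$ there is an
integer $K$ with the following property. Let $z_0\in W$ and $\delta>0$,
and let $\Phi$ be a holomorphic map from a neighbourhood of $z_0$ in
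$\C^l$ to $\C^l$. Then, in a sufficiently small neighbourhood of $z_0$,
each fibre of $\Phi$ contains at most $K$ smooth points $z$ of $W$ such
that $|d\Phi_z(v)|\geq\delta|v|$ for all $v\in T_zW$.
\end{lemma}

\begin{proof}
Let $C=C(4l)$. For a linear map $T:\C^l\to\C^l$ and $\delta>0$, let
$S_{T,\delta}$ be the set of smooth points $z\in W$ such that
$|Tv|\geq\frac\delta2|v|$ for all $v\in T_zW$. Apply the quoted theorem to
the semialgebraic family
\[
\Gamma_{T,\delta}=\Big\{\Big(\frac{\delta}{4C}z,\,Tz\Big);\
z\in S_{T,\delta}\Big\}.
\]
This divides every $S_{T,\delta}$ into $K$ pieces, with $K$ depending only
on $W$. An arc in $\Gamma_{T,\delta}$ between the points over $z$ and $z'$
has length at least $\frac\delta2|z-z'|$, since its projection to
$S_{T,\delta}$ is tangent to $W$. If $z$ and $z'$ lie in the same piece,
it follows that
\[
\frac\delta2|z-z'|\leq\frac\delta4|z-z'|+C|T(z-z')|,
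\]
that is, $|T(z-z')|\geq\frac{\delta}{4C}|z-z'|$.

Now take $T=d\Phi_{z_0}$ and a ball around $z_0$ on which
$\|d\Phi-T\|\leq\frac{\delta}{8C}$. The points to be counted lie in
$S_{T,\delta}$. Two of them in the same fibre satisfy
$|T(z-z')|\leq\frac{\delta}{8C}|z-z'|$, so they coincide or lie in
different pieces.
\end{proof}

\begin{prop}\label{prop;existence}
For every $s\in\Lambda$ with $s>1$ there is a probability measure $\mu$
with $F\mu=s\mu$.
\end{prop}

\begin{proof}
Choose a cycle $E$ that is minimal for inclusion among those with
$\lambda(E)=s$. It has positive dimension. Embed $Y$ in a projective
space, and let $K$ be a constant of Lemma~\ref{lemma;local} that serves
for $V$ in all the standard affine charts. Put
$S=\{x\in V;\ \lambda(x)<s\}$. As $\Lambda$ is finite, $S$ is algebraic,
and we can choose the multiple $r$ of $m$ so large that
\begin{equation}\label{eq;few}
c_r(y)\leq\frac{D}{2K}\quad(y\in S),\qquad\text{where }D=s^r.
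\end{equation}
If $W\subset V$ is a proper algebraic subset with $g^{-1}(W)=W$, then
$\bigcup_{i<r}f^{-i}(W)$ is a union of cycles strictly contained in $E$.
They have mean degree less than $s$ by minimality, so $W\subset S$.

Let $\vol$ be the normalized Fubini--Study volume on $V$, and put
$\nu_n=(P^*)^n\vol$. Let $\nu$ be a weak$^*$ limit point of
$\frac1n\sum_{j=0}^{n-1}\nu_j$. Then $P^*\nu=\nu$. We claim that
$\nu(S)=0$.

Let $J_n$ be the real Jacobian of $g^n|_V$, which is defined and positive
off a proper algebraic subset, and put $J=J_1$. Locally, $g$ extends to a
holomorphic map of the ambient space. So its differential is bounded on
the smooth part of $V$, and $J\leq J_{\max}$ for some constant
$J_{\max}\geq1$. The change of variables formula gives
$\int J_n^{-1}d\nu_n=D^{-n}$. By the chain rule, the relation
$g_*\nu_j=\nu_{j-1}$ and Jensen's inequality,
\begin{equation}\label{eq;Jensen}
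\sum_{j=1}^n\int\log J\,d\nu_j=\int\log J_n\,d\nu_n\geq n\log D\geq0.
\end{equation}

Fix $0<\delta<1$. Since $dg$ is bounded, the inequality $J(z)\geq\delta$
gives a uniform positive lower bound for the smallest singular value of
$dg$ on $T_zV$. For $y_0\in S$, apply Lemma~\ref{lemma;local} at each
point of $g^{-1}(y_0)$. Fibres over points close to $y_0$ lie in the union
of the resulting neighbourhoods. In view of \eqref{eq;few}, there is thus
an open set $U\supset S$ in $V$ such that, for almost every $y\in U$, at
most half of the $D$ preimages of $y$ satisfy $J\geq\delta$. Hence
\[
\int\log J\,d\nu_j=\int P(\log J)\,d\nu_{j-1}
\leq\log J_{\max}+\tfrac12\nu_{j-1}(U)\log\delta .
\]
Together with \eqref{eq;Jensen} and the openness of $U$, this yields
$\nu(S)\leq\nu(U)\leq2\log J_{\max}/\log(1/\delta)$. Letting $\delta\to0$
proves the claim.

By \eqref{eq;P} and Lemma~\ref{lemma;mass}, $\nu$ charges no proper
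algebraic subset of $V$. So $F^r\nu=s^r\nu$ by \eqref{eq;PF}, and we take
for $\mu$ the normalization of $\sum_{i=0}^{r-1}s^{-i}F^i\nu$.
\end{proof}

\begin{thm}\label{thm;general}
Let $f$ be any surjective endomorphism of a normal projective variety
$Y$, and let $\beta>0$. For the gauge action on $\cO_f(Y)$ the following
hold.
\begin{itemize}
\item[(1)] A $\beta$-KMS state of infinite type exists if and only if
$e^\beta$ belongs to the finite set $\Lambda$.
\item[(2)] For $w\in\cB$, the state $\varphi_{\beta,w}$ exists if
$\lambda(w)<e^\beta$, and does not exist if $\lambda(w)>e^\beta$.
\item[(3)] If $e^\beta\notin\Lambda$, then $w\mapsto\varphi_{\beta,w}$ is
a bijection from the algebraic set $\cB\cap Y_{e^\beta}$ onto
$\ex K_\beta(\alpha)$.
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is Lemma~\ref{lemma;level} together with
Proposition~\ref{prop;existence}. Part (2) is the root test for
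$\zeta_w(\beta)$. Part (3) follows from these and Theorem~\ref{thm;LN}.
\end{proof}

\begin{rema}\label{rema;open}
At a critical value $e^\beta\in\Lambda$, the theorem leaves two points
unsettled. First, we have not been able to decide, for general $f$,
whether $\zeta_w(\beta)$ always diverges when $\lambda(w)=e^\beta$.
Second, it does not list the states of infinite type. No finite list
exists in general. Indeed, let $f=u\times R$ on $W\times\hat{\C}$, where
$u$ is an automorphism of $W$ and $R$ is a rational function of degree at
least two. The product of any $u$-invariant probability measure with the
Lyubich measure then gives a state of infinite type at
$\beta=\log\deg R$. The next section settles both points for
int-amplified maps.
\end{rema}

\section{Classification of KMS states in the case of int-amplified
endomorphisms}

In this section and the next, $f$ is \emph{int-amplified} in the sense of
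Meng \cite{Me}: there is an ample Cartier divisor $L$ such that $f^*L-L$
is ample. We may take $L$ very ample and choose $\kappa>1$ with
$f^*L-\kappa L$ nef.

Let $E$ be a cycle of dimension $p\geq1$. Put $\theta=\kappa^{-m}<1$ and
$L_n=(g^n)^*L$. Then $\theta^nL_n-L$ is nef. By the projection formula,
for $0\leq j\leq p$,
\begin{equation}\label{eq;degree}
(L_n^j\cdot L^{p-j}\cdot V)\leq\theta^{n(p-j)}(L_n^p\cdot V)
=\theta^{n(p-j)}D^n(L^p\cdot V).
\end{equation}

\begin{lemma}\label{lemma;count}
For every proper algebraic subset $W\subset V$ there is a constant $C_W$
such that
\[
\#\big(W\cap g^{-n}(y)\big)\leq C_W(\theta D)^n\qquad(y\in V,\ n\geq0).
\]
\end{lemma}

\begin{proof}
Choose $c\geq1$ and a divisor in $|cL|$ that contains $W$ but not $V$. Let
$W'$ be a component of its intersection with $V$, so that $\dim W'=p-1$.
Compose $g^n|_{W'}$ with a finite linear projection
$g^n(W')\to\PP^{p-1}$. The result is a finite surjective map of degree
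$(L_n^{p-1}\cdot W')$. As the target is normal, no fibre has more points
than this degree, and $W'\cap g^{-n}(y)$ lies in a single fibre. Summing
over $W'$ gives the bound $c\,(L_n^{p-1}\cdot L\cdot V)$, and
\eqref{eq;degree} applies.
\end{proof}

For any cycle $E$, put $E^\circ=\{x\in E;\ \lambda(x)=\lambda(E)\}$. By
Proposition~\ref{prop;growth}, this set is totally invariant, and it is
Zariski open and dense in $E$.

\begin{prop}\label{prop;sharp}
The following hold.
\begin{itemize}
\item[(1)] There are finitely many cycles, and $Y$ is the disjoint union
of the sets $E^\circ$.
\item[(2)] For every $x\in Y$ we have $\inf_n\lambda(x)^{-n}c_n(x)>0$.
Hence $\zeta_x(\beta)<\infty$ if and only if $\lambda(x)<e^\beta$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $E'\subsetneq E$ be cycles. Then $E'$ contains no component of
$E$, and $\dim E\geq1$. Lemma~\ref{lemma;count} with $W=E'\cap V$ shows
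that $\lambda(x)\leq(\theta D)^{1/m}<\lambda(E)$ for $x\in E'\cap V$. As
$V$ is arbitrary, $E'\subset E\setminus E^\circ$. The latter set is a
finite union of cycles of smaller dimension, so finiteness follows by
induction on the dimension.

The sets $E^\circ$ cover $Y$ by Proposition~\ref{prop;growth}. Suppose
that $x$ lies in two distinct cycles. By Lemma~\ref{lemma;cycles}, it
lies in a cycle contained in their intersection, and this cycle is
strictly smaller than one of the two, say $E$. Then $x\notin E^\circ$.
So the sets $E^\circ$ are disjoint.

(2) Let $x\in E^\circ\cap V$. The case $\dim E=0$ is trivial. Otherwise
put $b_n=D^{-n}c_{mn}(x)$. Each point of $g^{-n}(x)$ has at most $D$
preimages under $g$, and exactly $D$ if it is outside $Z$. Thus
\[
0\leq b_n-b_{n+1}\leq D^{-n}\#\big(Z\cap g^{-n}(x)\big)\leq C_Z\theta^n.
\]
If $b_n$ tended to $0$, summation would give
$b_n\leq C_Z\theta^n/(1-\theta)$, and so $\lambda(x)<\lambda(E)$. Hence
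$\inf_nb_n>0$. The assertion follows because $c_n$ is monotone in $n$.
\end{proof}

We quote the following equidistribution theorem. See also Guedj
\cite{Gu} for the projective case.

\begin{thm}[{\cite[Introduction and Theorem 1.2]{DNT}}]\label{thm;DNT}
Let $h$ be a dominant meromorphic self-map of a compact K\"ahler manifold
of dimension $p\geq1$, whose topological degree $D$ is larger than its
dynamical degrees $d_0,\dots,d_{p-1}$. There is a probability measure
$\nu$, vanishing on proper analytic subsets, such that
$D^{-n}(h^n)^*\delta_x\to\nu$ weakly for all $x$ outside a countable
union of proper analytic subsets.
\end{thm}

\begin{prop}\label{prop;unique}
Let $E$ be a cycle of dimension $p\geq1$. There is exactly one
probability measure $\mu_E$ on $E$ with $F\mu_E=\lambda(E)\mu_E$. It
vanishes on algebraic sets of dimension less than $p$ and charges every
component $V$ of $E$. If $\mu_V$ is its normalized restriction to $V$,
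then
\begin{equation}\label{eq;equi}
P^na(x)\longrightarrow\mu_V(a)\qquad(a\in C(V))
\end{equation}
for all $x$ outside a countable union of proper algebraic subsets of $V$.
\end{prop}

\begin{proof}
Let $\sigma:\tilde V\to V$ be a projective resolution of singularities,
let $h=\sigma^{-1}\circ g\circ\sigma$, and let $H$ be an ample divisor on
$\tilde V$. Let $\pi_1,\pi_2$ be the projections to $\tilde V$ from a
resolution of the graph of $h^n$. By definition, $d_j(h)$ is the
exponential growth rate of $((\pi_2^*H)^j\cdot(\pi_1^*H)^{p-j})$. Since
$\sigma^*L$ is big, $c\,\sigma^*L-H$ is linearly equivalent to an
effective divisor for some $c\geq1$. Both $H$ and $\sigma^*L$ are nef, so
we may replace the factors one at a time and obtain
\[
((\pi_2^*H)^j\cdot(\pi_1^*H)^{p-j})\leq c^p(L_n^j\cdot L^{p-j}\cdot V).
\]
By \eqref{eq;degree}, $d_j(h)\leq\theta^{p-j}D<D$ for $j<p$. We apply
Theorem~\ref{thm;DNT} and push forward by $\sigma$. This gives a
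probability measure $\mu_V$ that vanishes on proper algebraic subsets of
$V$ and satisfies \eqref{eq;equi}. Applying \eqref{eq;equi} to $Pa$ shows
that $P^*\mu_V=\mu_V$. Hence $F^m\mu_V=D\mu_V$ by \eqref{eq;PF}.

Conversely, let $\nu$ be a probability measure on $V$ with
$F^m\nu=D\nu$. For a proper algebraic subset $W\subset V$, \eqref{eq;Fn}
and Lemma~\ref{lemma;count} give $D^n\nu(W)\leq C_W(\theta D)^n$, so
$\nu(W)=0$. Therefore $P^*\nu=\nu$, and \eqref{eq;equi} holds
$\nu$-almost everywhere. By dominated convergence,
$\nu(a)=\nu(P^na)\to\mu_V(a)$. Thus $\nu=\mu_V$.

Let $\mu_E$ be the normalization of
$\sum_{i=0}^{m-1}\lambda(E)^{-i}F^i\mu_{E_0}$. It satisfies
$F\mu_E=\lambda(E)\mu_E$. If $\mu$ is any probability measure on $E$ with
this property, then \eqref{eq;Fn} gives
$F(\mu|_{E_{i+1}})=\lambda(E)\mu|_{E_i}$. By the preceding paragraph,
each $\mu|_{E_i}$ is a multiple of $\mu_{E_i}$, and in particular the
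intersections $E_i\cap E_j$, $i\neq j$, are null. The same relation shows
that all the multiples are positive and fixes their ratios. Hence
$\mu=\mu_E$.
\end{proof}

We write $\varphi_E$ for the $\log\lambda(E)$-KMS state given by $\mu_E$.
Note that $\lambda(E)>1$ if and only if $\dim E\geq1$, by
\eqref{eq;degree} with $j=0$.

\begin{thm}\label{thm;main}
Let $f$ be an int-amplified endomorphism of a normal projective variety
$Y$. For every $\beta>0$, the extreme $\beta$-KMS states for the gauge
action on $\cO_f(Y)$ are exactly the following, without repetition:
\begin{itemize}
\item[(1)] the type I states $\varphi_{\beta,w}$, where $w\in\cB$ and
$\lambda(w)<e^\beta$;
\item[(2)] the finitely many states $\varphi_E$ of infinite type, where
$E$ is a cycle with $\lambda(E)=e^\beta$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop;sharp}, the states in (1) are those of
Theorem~\ref{thm;LN}(2). Let $\mu$ be a probability measure with
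$F\mu=e^\beta\mu$. By Lemma~\ref{lemma;level}, it is carried by the
finite disjoint union of the sets $E^\circ$ with $\lambda(E)=e^\beta$.
These sets are totally invariant, so each restriction $\mu|_{E^\circ}$ is
again an eigenmeasure. By Proposition~\ref{prop;unique}, it is a multiple
of $\mu_E$. Since $\mu_E(E^\circ)=1$, the measures $\mu_E$ are mutually
singular. They are therefore the extreme points of the set of such $\mu$.
\end{proof}

\begin{cor}\label{cor;Pk}
Let $f$ be a holomorphic endomorphism of $\PP^k$ of algebraic degree
$d\geq2$. Let $p(w)$ be the least dimension of a cycle containing $w$,
and let $p_0$ be the least dimension of any cycle. For $\beta>0$, the
extreme $\beta$-KMS states on $\cO_f(\PP^k)$ are the $\varphi_{\beta,w}$
with $w\in\cB$ and $p(w)\log d<\beta$, and the $\varphi_E$ with
$(\dim E)\log d=\beta$. A $\beta$-KMS state exists if and only if
$\beta\geq p_0\log d$.
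\end{cor}

\begin{proof}
Take $L=\cO(1)$. Then $D(L^p\cdot V)=(L_1^p\cdot V)=d^{mp}(L^p\cdot V)$,
so $\lambda(E)=d^{\dim E}$ and $\lambda(w)=d^{p(w)}$. For the last
assertion it suffices to see that every cycle meets $\cB$. This holds for
$\PP^k$ because $\cB\neq\emptyset$. If a proper cycle missed $\cB$, each
of its points would have $d^k$ preimages, contrary to $\lambda(E)<d^k$.
\end{proof}

\begin{rema}
For $k=1$, the cycles are $\hat{\C}$ and the orbits of exceptional
points, and the corollary is the classification in \cite{IKW}. In
general, Chang and Luo \cite[Theorem 1.3]{CL} show that the
$p$-dimensional cycles in $\PP^k$ have at most $\binom{k+1}{p+1}$
components in all. This bounds the number of extreme states of infinite
type at $\beta=p\log d$. The next example attains the bound for all $p$
at once.
\end{rema}

\begin{exam}\label{exam;power}
Let $f[z_0:\dots:z_k]=[z_{\tau(0)}^d:\dots:z_{\tau(k)}^d]$ for a
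permutation $\tau$. Then $\cB$ is the union of the coordinate
hyperplanes. A point with exactly $p+1$ non-zero coordinates has
$c_n=d^{pn}$. By Proposition~\ref{prop;sharp}(1), the cycles are the
orbits of the coordinate subspaces. For $0\leq p<k$ and
$p\log d<\beta\leq(p+1)\log d$, the type I extreme states are
parameterized by the union of the $p$-dimensional coordinate subspaces.
For $1\leq p\leq k$ and $\beta=p\log d$, there is one further extreme
state for each $\tau$-orbit of $(p+1)$-element subsets of
$\{0,\dots,k\}$. So there are $k$ phase transitions.
\end{exam}

\begin{exam}\label{exam;swap}
Let $f(z,w)=(w^2,z^3)$ on $\PP^1\times\PP^1$. This map is int-amplified,
with $L$ of bidegree $(1,1)$, and $\Lambda=\{1,\sqrt6,6\}$. At
$\beta=\frac12\log6$ there are two extreme states of infinite type. They
come from the cycles $\{z=0\}\cup\{w=0\}$ and
$\{z=\infty\}\cup\{w=\infty\}$. Thus a critical value of $e^\beta$ need
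not be an integer.
\end{exam}

\section{Type III representations by equilibrium measures}

Fix a cycle $E$ of positive dimension and period $m$. Write
$\lambda=\lambda(E)$, $\mu=\mu_E$ and $\varphi=\varphi_E$. Let $M$ be the
von Neumann algebra generated by the GNS representation of $\varphi$,
which we suppress from the notation. It is a factor because $\varphi$ is
extreme. The normal extension $\hphi$ of $\varphi$ is faithful, and its
modular group extends $\alpha_{-t\log\lambda}$. The weak closure of $A$
in $M$ is $L^\infty(Y,\mu)$.

For $\xi\in X^{\otimes l}$, let $S_\xi$ be the corresponding element of
gauge degree $l$, with $X^{\otimes0}=A$. Averaging over the circle shows
that the elements of $M$ of degree $n$ form the weakly closed span of the
$S_\xi S_\eta^*$ with $\xi\in X^{\otimes l}$, $\eta\in X^{\otimes l'}$ and
$l-l'=n$. Those of degree zero form the centralizer $M_\varphi$.

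Let $q_i=1_{E_i}\in L^\infty(Y,\mu)$. These are non-zero orthogonal
projections with sum $1$. We have $(b\circ f)S_\xi=S_\xi b$ for $b\in A$
and $\xi\in X$. Letting $b$ decrease to $1_{E_{i+1}}$ gives
\begin{equation}\label{eq;shift}
q_iS_\xi=S_\xi q_{i+1}\qquad(\xi\in X).
\end{equation}
In particular each $q_i$ is central in $M_\varphi$. Finally,
$v=N^{-1/2}S_1$ is an isometry of degree one, where $1\in X$ is the
constant function.

\begin{lemma}\label{lemma;centre}
The centre of $M_\varphi$ is spanned by $q_0,\dots,q_{m-1}$.
\end{lemma}

\begin{proof}
Let $z$ be central in $M_\varphi$, and put $z_n=v^{*n}zv^n$. For
$x\in M_\varphi$, the element $z$ commutes with $v^nxv^{*n}$, so $z_n$ is
again central. For $\xi\in X^{\otimes l}$ we have
$S_\xi v^{*l}\in M_\varphi$, and therefore
\[
z_nS_\xi=z_n(S_\xi v^{*l})v^l=S_\xi z_{n+l}.
\]
Define $\rho_n\in L^\infty(Y,\mu)$ by $\hphi(z_na)=\int a\rho_n\,d\mu$ for
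$a\in A$. Then $\|\rho_n\|_\infty\leq\|z\|$. The KMS condition gives
\begin{equation}\label{eq;rho}
\hphi(z_nS_\xi S_\eta^*)=\lambda^{-l}\int(\eta|\xi)_A\,\rho_{n+l}\,d\mu
\qquad(\xi,\eta\in X^{\otimes l}).
\end{equation}
Since $\varphi$ is of infinite type and $\hphi$ is faithful,
$\sum_iS_{u_i}S_{u_i}^*=1$ strongly, by \cite[Lemma 3.6]{IKW}. Put
$\xi=a\cdot u_i$ and $\eta=u_i$ in \eqref{eq;rho} and sum over $i$. By
\eqref{eq;F} we get $\rho_n\mu=\lambda^{-1}F(\rho_{n+1}\mu)$. Iterating
and using \eqref{eq;Fn},
\begin{equation}\label{eq;tail}
\rho_0\mu=\lambda^{-n}F^n(\rho_n\mu)=(\rho_n\circ f^n)\mu .
\end{equation}

Let $V$ be a component of $E$. For $a\in C(V)$, \eqref{eq;tail} and
\eqref{eq;PF} give
\[
\int_Va\rho_0\,d\mu=\int_V(P^ja)\rho_{mj}\,d\mu\qquad(j\geq0).
\]
The case $a=1$ shows that $\int_V\rho_{mj}\,d\mu$ does not depend on $j$.
By \eqref{eq;equi}, $P^ja\to\mu_V(a)$ in $L^1(V,\mu)$, and the
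$\rho_{mj}$ are uniformly bounded. Hence
$\int_Va\rho_0\,d\mu=\mu_V(a)\int_V\rho_0\,d\mu$. This means that $\rho_0$
is almost everywhere constant on $V$.

After subtracting a linear combination of the $q_i$ from $z$, we may thus
assume $\rho_0=0$. Then \eqref{eq;tail} gives
\[
0=\int|\rho_n|\circ f^n\,d\mu=\lambda^{-n}\int c_n|\rho_n|\,d\mu,
\]
so $\rho_n=0$ for all $n$. By \eqref{eq;rho}, $\hphi(zx)=0$ for all
$x\in M_\varphi$, and therefore $z=0$.
\end{proof}

\begin{thm}\label{thm;type}
Let $f$ be int-amplified, and let $E$ be a cycle of positive dimension
and period $m$. Then $\varphi_E$ generates the AFD factor of type
III$_{1/D}$, where $D=\lambda(E)^m=\deg(f^m|_{E_0})$.
\end{thm}

\begin{proof}
Let $\psi$ be the normalized restriction of $\hphi$ to the factor
$q_0Mq_0$. Its modular group is the restriction of that of $\hphi$, and
its centralizer $q_0M_\varphi$ is a factor by Lemma~\ref{lemma;centre}.
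By Connes \cite[Corollaire 3.2.7]{C1}, the invariant $S(q_0Mq_0)$ is then
the spectrum of the modular operator $\Delta_\psi$.

If $x\in M$ has degree $n$, then $q_0xq_0=xq_nq_0$ by \eqref{eq;shift}.
This vanishes unless $m$ divides $n$. On the other hand,
$q_0v^{mj}q_0=v^{mj}q_0\neq0$ for all $j\geq0$. So the degrees that occur
in $q_0Mq_0$ are exactly the multiples of $m$, and the spectrum of
$\Delta_\psi$ is $\{0\}\cup\{D^j;\ j\in\Z\}$. Hence $q_0Mq_0$, and with it
$M$, is of type III$_{1/D}$. The algebra $\cO_f(Y)$ is nuclear because $A$
is \cite[Corollary 7.4]{Kat}. So $M$ is injective, and it is AFD by
\cite{C2}.
\end{proof}

\begin{rema}
For int-amplified maps, an extreme KMS state is therefore of infinite
type if and only if it is of type III. The inverse temperature of
$\varphi_E$ gives $\lambda(E)$, and its type then gives the period of
$E$. So both are invariants of the system $(\cO_f(Y),\alpha)$.
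\end{rema}

\begin{exam}
The maps $[z_0^d:z_1^d:z_2^d]$ and $[z_1^d:z_2^d:z_0^d]$ on $\PP^2$ have
the same branched points and the same function $\lambda$. At
$\beta=\log d$, the first has three extreme states of type III$_{1/d}$,
one for each coordinate line. The second has a single extreme state of
infinite type there, and it is of type III$_{1/d^3}$. In
Example~\ref{exam;swap}, both states of infinite type at
$\beta=\frac12\log6$ are of type III$_{1/6}$.
\end{exam}

\end{document}
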